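\documentclass{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=black]{hyperref}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}^2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\setenumerate{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title{On Bellis's theorem linking horocyclic and geodesic orbits: a short proof}
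\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a unit tangent vector of a hyperbolic surface whose half-geodesic is almost minimizing and whose horocyclic orbit $h_\R u$ is not periodic. Let $\ell$ be the lower limit of the injectivity radius along the half-geodesic. A.~Bellis proved that $g_tu\in\overline{h_\R u}$ for arbitrarily large $t$ when $\ell$ is finite, and for all $t\geq 0$ when $\ell=0$. We give a short, self-contained proof. The geometric estimates of the original argument are replaced by the Cayley--Hamilton identity, which handles hyperbolic and parabolic isometries together.
\end{abstract}

\section{Introduction}

Let $S=\Gamma\backslash\h$ be a hyperbolic surface, and let $g_\R$ and $h_\R$ be the geodesic flow and the stable horocycle flow on $T^1S$. Write $u(t)$ for the base point of $g_tu$. The half-geodesic $u(\R^+)$ is \emph{almost minimizing} if $t-\dist(u(0),u(t))$ is bounded for $t\geq 0$.

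On a compact surface all horocyclic orbits are dense, by a theorem of G.~Hedlund \cite{Hed36}. In general, the orbits of the non-wandering set $\Omega_h$ of $h_\R$ that fail to be dense in $\Omega_h$ are those whose half-geodesics are almost minimizing (P.~Eberlein \cite{Ebe77}, see also \cite{Dal11}). They are all periodic when $S$ is geometrically finite. When $S$ is geometrically infinite, A.~Bellis \cite{Bel18} related their closures to the injectivity radius $\Inj$ (Definition~\ref{definj}). This note gives a simpler proof of his main theorem, in the following form.

\begin{theorem}[Bellis]\label{mainthm}
Let $\Gamma$ be a Fuchsian group with no elliptic element, let $S=\Gamma\backslash\h$ and let $u\in T^1S$. Assume that $u(\R^+)$ is almost minimizing, that $h_\R u$ is not periodic, and that
\[ \ell:=\liminf_{t\to+\infty}\Inj(u(t))<+\infty. \]
Then for every $t\geq 0$ there is $r\in[t,t+\ell]$ such that $g_ru\in\overline{h_\R u}$. In particular:
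\begin{enumerate}
\item $g_{t_n}u\in\overline{h_\R u}$ for some sequence $t_n\to+\infty$;
\item if $\ell=0$, then $g_{\R^+}u\subset\overline{h_\R u}$.
\end{enumerate}
\end{theorem}

Assertions (i) and (ii) make up Theorem~1.1 of \cite{Bel18}. That statement also assumes that $S$ is geometrically infinite and that $u\in\Omega_h$, which we shall not use. The formulation with intervals is implicit in Bellis's proof.

The strategy we follow is also his: take loops of length close to $\ell$ based far along $u(\R^+)$, and raise the corresponding elements $\gamma_n\in\Gamma$ to suitable powers. The difficulty is to control these powers uniformly in the exponent. Bellis does so by locating the fixed points of $\gamma_n$, by using one displacement formula for hyperbolic isometries and another for parabolic ones, and by estimating Busemann cocycles through a lemma on hypercycles and horocycles, proved in three configurations. M.~V.~Garc\'ia \cite{Gar25} extended (i) to variable negative curvature. Her proof studies how horocycles meet equidistant curves and other horocycles, and it also separates the two types of isometries. Earlier results of this kind, for half-geodesics crossing closed geodesics of bounded length, are in \cite{ADMV14} and \cite{Mat14}.

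Here the control of the powers is Lemma~\ref{powers}, which comes from the recurrence $\gamma^{k+1}=(\operatorname{tr}\gamma)\gamma^k-\gamma^{k-1}$ by two one-line inductions. It involves no case distinction, and it replaces all the geometry just described. Unlike Garc\'ia's method, it is specific to constant curvature.

Working with matrix entries is not new in itself. The correspondence between horocyclic orbits and linear orbits of $\Gamma$ in the plane is classical (see \cite{Dal11}). J.~Farre, O.~Landesberg and Y.~Minsky \cite[Lemma~7.5]{FLM23} obtain accumulation points of a horospherical orbit from the Bruhat decomposition of elements of geometric limits of $\Gamma$. M.~Gaye and A.~Sy \cite{GS25} use limits of matrix entries to study the case $\ell=+\infty$. The contribution of this note is the reduction of the whole theorem to Lemma~\ref{powers}.

\section{Notations and tools}

We work in the upper half-plane and represent elements of $\PSL_2(\R)$ by matrices in $\SL_2(\R)$. An element is elliptic when its trace lies in $(-2,2)$. We identify $T^1\h$ with $\PSL_2(\R)$, so that $\Id$ is the vector based at $i$ and pointing to $\infty$. Then $T^1S=\Gamma\backslash\PSL_2(\R)$, and the two flows are given by
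\[ g_t(\Gamma M)=\Gamma M\mat{e^{t/2}}{0}{0}{e^{-t/2}},\qquad h_s(\Gamma M)=\Gamma M\mat{1}{s}{0}{1}. \]
We need two standard facts, whose proofs we recall.

\begin{prop}\label{criterion}
Let $u=\Gamma\,\Id$. If some elements $\alpha_n\in\Gamma$ have first columns converging to $(e^{r/2},0)$, then $g_ru\in\overline{h_\R u}$.
\end{prop}

\begin{proof}
If $\alpha=\smat{a}{b}{c}{d}\in\Gamma$ and $a\neq0$, then
\[ h_{-b/a}u=\Gamma\alpha\mat{1}{-b/a}{0}{1}=\Gamma\mat{a}{0}{c}{1/a}. \]
This tends to $g_ru$ as $(a,c)\to(e^{r/2},0)$.
\end{proof}

\begin{prop}\label{entries}
Let $\gamma=\smat{a}{b}{c}{d}\in\SL_2(\R)$, let $y>0$, and put $L=e^{\dist(iy,\gamma(iy))/2}$. Then
\[ |a|\leq L,\qquad |d|\leq L,\qquad |c|\leq L/y,\qquad |a+d|\leq L+1/L. \]
\end{prop}

\begin{proof}
Conjugating $\gamma$ by $z\mapsto yz$ gives $M=\smat{a}{b/y}{cy}{d}$, which moves $i$ by $2\log L$. Since $\SO(2)$ fixes $i$, the singular value decomposition of $M$ reads $M=K\diag(L,1/L)K'$ with $K,K'\in\SO(2)$. So the entries of $M$ have absolute value at most $L$, and its trace is $(L+1/L)\cos\theta$, where $\theta$ is the angle of the rotation $K'K$.
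\end{proof}

\section{Proof of Theorem~\ref{mainthm}}

We normalize the injectivity radius as in Bellis's proof. The other usual convention differs by a factor $2$, which does not affect (i) and (ii).

\begin{defi}\label{definj}
For $p\in S$ with lift $\tilde p\in\h$, set
\[ \Inj(p):=\min_{\gamma\in\Gamma-\{\Id\}}\dist(\tilde p,\gamma\tilde p). \]
\end{defi}

Conjugating $\Gamma$, we may assume that $u=\Gamma\,\Id$. Then $u(t)$ is the projection of $ie^t$.

\medskip
\noindent\textbf{Step 1.}
\textit{There are elements $\gamma_n=\smat{a_n}{b_n}{c_n}{d_n}$ of $\Gamma$ and numbers $L_n\geq1$ such that $L_n\to e^{\ell/2}$, $|b_n|\to+\infty$, and}
\begin{equation}\label{normal}
b_nc_n\neq0,\qquad d_n\leq a_n\leq L_n,\qquad 2\leq a_n+d_n\leq L_n+1/L_n.
\end{equation}

\begin{proof}[Proof of Step 1]
First, no element of $\Gamma-\{\Id\}$ fixes $\infty$. A parabolic one would be $\smat{1}{s}{0}{1}$ with $s\neq0$, giving $h_su=u$. A hyperbolic one would have a vertical axis, so $u(\R^+)$ would stay within bounded distance of a closed geodesic and would not be almost minimizing.

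By definition of $\ell$, there are $y_n\to+\infty$ and $\gamma_n\in\Gamma-\{\Id\}$ with
\[ L_n:=e^{\dist(iy_n,\gamma_n(iy_n))/2}\longrightarrow e^{\ell/2}. \]
As $\gamma_n$ is not elliptic, we can choose the sign of its matrix so that $a_n+d_n\geq2$. Inverting $\gamma_n$ exchanges $a_n$ and $d_n$ and leaves $L_n$ unchanged, so we can also assume $d_n\leq a_n$. Proposition~\ref{entries} gives the upper bounds in \eqref{normal}. It also shows that $a_n$ and $d_n$ are bounded and that $c_n\to0$.

Now $c_n\neq0$, because $\gamma_n$ does not fix $\infty$. Hence every subsequence of $(\gamma_n)$ takes infinitely many values, and is therefore unbounded, $\Gamma$ being discrete. Since the other three entries are bounded, $|b_n|\to+\infty$. After discarding finitely many terms, $b_n\neq0$.
\end{proof}

\noindent\textbf{Step 2.}
\textit{Let $R\geq1$. Each $\gamma_n$ has a power whose first column $(A_n,C_n)$ satisfies}
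\[ R<A_n\leq L_nR,\qquad |C_n|\leq\frac{(L_n+1)L_nR}{|b_n|}. \]

This rests on the following lemma, which is proved at the end of the section.

\begin{lemma}\label{powers}
Let $\gamma=\smat{a}{b}{c}{d}\in\SL_2(\R)$ and $L\geq 1$ satisfy
\[ bc\neq0,\qquad d\leq a\leq L,\qquad 2\leq a+d\leq L+1/L. \]
For $k\geq0$, let $(x_k,z_k)$ be the first column of $\gamma^k$. Then
\[ x_k\to+\infty,\qquad |bz_k|\leq(a+1)x_k,\qquad x_{k+1}\leq Lx_k. \]
\end{lemma}

\begin{proof}[Proof of Step 2]
Apply the lemma to $\gamma_n$ and $L_n$, and take the least $k$ such that $x_k>R$. We have $k\geq1$ because $x_0=1$. So $x_k\leq L_nx_{k-1}\leq L_nR$, and $|b_nz_k|\leq(a_n+1)x_k\leq(L_n+1)L_nR$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{mainthm}]
Given $t\geq0$, apply Step~2 with $R=e^{t/2}$. Since $L_n\to e^{\ell/2}$ and $|b_n|\to+\infty$, a subsequence of $(A_n,C_n)$ converges to $(e^{r/2},0)$ for some $r\in[t,t+\ell]$. By Proposition~\ref{criterion}, $g_ru\in\overline{h_\R u}$. Taking $t=1,2,\dots$ gives (i). If $\ell=0$ then $r=t$, which gives (ii).
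\end{proof}

\begin{proof}[Proof of Lemma~\ref{powers}]
Put $\tau=a+d$, so that $a\geq\tau/2\geq1$. From $bc=ad-1$ we get
\[ a^2-1+bc=a\tau-2\geq0,\qquad a^2-1-bc=a(a-d)\geq0. \]
Thus $a^2-1\geq|bc|>0$, and in particular $a>1$.

By the Cayley--Hamilton identity $\gamma^2=\tau\gamma-\Id$, every linear combination $(w_k)$ of the sequences $(x_k)$ and $(z_k)$ satisfies $w_{k+1}=\tau w_k-w_{k-1}$, that is,
\[ w_{k+1}-w_k=(w_k-w_{k-1})+(\tau-2)w_k. \]
If $0\leq w_0\leq w_1$, it follows by induction that the terms $w_k$ are nonnegative and that their increments are nondecreasing. Hence
\begin{equation}\label{convex}
0\leq w_0\leq w_1\quad\Longrightarrow\quad w_k\geq w_0+k(w_1-w_0)\ \text{ for all }k\geq0.
\end{equation}

Recall that $(x_0,z_0)=(1,0)$ and $(x_1,z_1)=(a,c)$. For $w_k=x_k$, \eqref{convex} gives $x_k\geq1+k(a-1)$, so $x_k\to+\infty$.

For $w_k=(a+1)x_k\pm bz_k$, we have $w_0=a+1$ and $w_1-w_0=a^2-1\pm bc\geq0$. So \eqref{convex} gives $w_k\geq0$ for both signs, which means that $|bz_k|\leq(a+1)x_k$.

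Finally, $x_1=a\leq Lx_0$, and if $x_k\leq Lx_{k-1}$, then
\[ x_{k+1}=\tau x_k-x_{k-1}\leq(L+1/L)x_k-x_k/L=Lx_k. \qedhere \]
\end{proof}

\begin{thebibliography}{ADMV14}

\bibitem[ADMV14]{ADMV14}
F.~Alcalde, F.~Dal'Bo, M.~Mart\'inez and A.~Verjovsky,
\emph{Minimality of the horocycle flow on laminations by hyperbolic surfaces with non-trivial topology},
arXiv:1412.3259.

\bibitem[Bel18]{Bel18}
A.~Bellis,
\emph{On the links between horocyclic and geodesic orbits on geometrically infinite surfaces},
J. \'Ec. polytech. Math. \textbf{5} (2018), 443--454. We refer to the version arXiv:1707.08022 of July 2017.

\bibitem[Dal11]{Dal11}
F.~Dal'Bo,
\emph{Geodesic and Horocyclic Trajectories},
Universitext, Springer, 2011.

\bibitem[Ebe77]{Ebe77}
P.~Eberlein,
\emph{Horocycle flows on certain surfaces without conjugate points},
Trans. Amer. Math. Soc. \textbf{233} (1977), 1--36.

\bibitem[FLM23]{FLM23}
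J.~Farre, O.~Landesberg and Y.~Minsky,
\emph{Minimizing laminations in regular covers, horospherical orbit closures, and circle-valued Lipschitz maps},
arXiv:2306.14296.

\bibitem[Gar25]{Gar25}
M.~V.~Garc\'ia,
\emph{Horocyclic and geodesic orbits on geometrically infinite surfaces with variable negative curvature},
Ann. Fac. Sci. Toulouse Math. \textbf{34} (2025), no.~5, 1325--1344. We refer to the version arXiv:2305.16538.

\bibitem[GS25]{GS25}
M.~Gaye and A.~Sy,
\emph{Recurrence or non-minimality of the closures of irregular orbits of the horocycle flow with infinite asymptotic fineness},
arXiv:2512.13519.

\bibitem[Hed36]{Hed36}
G.~A.~Hedlund,
\emph{Fuchsian groups and transitive horocycles},
Duke Math. J. \textbf{2} (1936), 530--542.

\bibitem[Mat14]{Mat14}
S.~Matsumoto,
\emph{Horocycle flows without minimal sets},
arXiv:1412.0410.

\end{thebibliography}

\end{document}
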